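\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IM}{\mathbb{M}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\mfm}{\mathfrak{M}}
\newcommand{\mfn}{\mathfrak{N}}
\newcommand{\mfy}{\mathfrak{Y}}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mfz}{\mathfrak{z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fl}{\mathrm{fl}}
\DeclareMathOperator{\rk}{rk}
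\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\title[ADHM theory of arbitrary local curves]{Chamber Structure and Wallcrossing in the ADHM Theory of Arbitrary Local Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaconescu defined residual ADHM invariants of a curve $X$ of genus $g$ in every stability chamber, assuming that the twisting line bundles satisfy $M_1\otimes M_2\simeq K_X^{-1}$ and that the framing is $\CO_X$. Both assumptions are removed here. Let $k=\deg(K_X\otimes M_1\otimes M_2)$. The natural obstruction theory is perfect in all chambers exactly when $k\le 0$. For every $k$, the moduli spaces have a canonical enlargement with a virtual cycle and a projective torus fixed locus. Nothing is added if $k\le0$, or in the stable pair chamber. For a framing bundle of rank $v$, the invariants of rank at most $r$ are independent of the chamber if and only if $svk\le 2g-2$ for $1\le s\le r$. The invariants of all chambers are computed from the asymptotic ones, by a closed formula if $k\le 0$ and by a finite recursion in general.
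\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Fix a connected smooth projective curve $X$ of genus $g$ over $\IC$, two line bundles $M_1,M_2$, and a vector bundle $E_\infty$ of rank $v\ge1$ on $X$. Write $\CX$ for this collection and put
\[
L_1=M_1^{-1},\quad L_2=M_2^{-1},\quad L_3=K_X\otimes M_1\otimes M_2,\qquad k_a=\deg L_a,\quad k=k_3 .
\]
Thus $k=2g-2-k_1-k_2$ is the degree of $K_Y$ on the zero section of the local curve $Y=\mathrm{Tot}(L_1\oplus L_2)$.

\begin{defi}
An ADHM sheaf of type $(r,e)$ is a vector bundle $E$ of rank $r$ and degree $e$ on $X$ with maps
\[
\Phi_a:E\to E\otimes L_a\ \ (a=1,2),\qquad \phi:E\to E_\infty\otimes L_1L_2,\qquad \psi:E_\infty\to E
\]
such that $[\Phi_1,\Phi_2]+\psi\phi=0$.
\end{defi}

Each $\delta\in\IR$ gives a stability condition, recalled in section (\ref{defsect}). For noncritical $\delta$ let $\mfm_\delta(\CX,r,e)$ be the moduli space of stable objects. The torus $\bT=\IC^\times\times\IC^\times$ scales $\Phi_1,\Phi_2,\phi,\psi$ with weights $t_1,t_2,t_1+t_2,0$. Deformations are governed by the complex
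\[
\CC=\Big[E^\vee E\to E^\vee E\,(L_1\oplus L_2)\oplus E^\vee E_\infty L_1L_2\oplus E_\infty^\vee E\to E^\vee E\,L_1L_2\Big]
\]
in degrees $0,1,2$, whose maps linearize the gauge action and the relation. The virtual tangent class is therefore
\begin{equation}\label{eq:tvir}
R\pi_*\Big(E_\infty^\vee E+E^\vee E_\infty L_1L_2-E^\vee E\,(1-L_1)(1-L_2)\Big).
\end{equation}
The earlier results closest to this paper are the following.
\begin{itemize}
\item For $\delta\gg0$, a residual theory is constructed in \cite{D1} with no condition on $k$. If $E_\infty=\CO_X$ it is the stable pair theory \cite{PT} of $Y$. This theory is computed in \cite{BP,OP,MPT}, and with all descendents in \cite{Schimpf}.
\item For $L_3\simeq\CO_X$ and $E_\infty=\CO_X$, Diaconescu \cite[Thms. 1.2, 1.4, 1.5]{D2} proves that $\mfm_\delta(\CX,r,e)$ is quasi-projective and virtually smooth, with projective fixed loci, in every chamber.
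\item Wallcrossing formulas are derived in \cite{CDP}, for rank two framing in \cite{CDP2}, and for other double quivers in \cite{KL}. These papers assume the Calabi--Yau condition and count objects with the Behrend function. The wallcrossing terms of \cite{CDP,KL} vanish if $g\ge1$.
\item Stable pair wallcrossing on projective threefolds is studied in \cite{AJ} under a positivity condition on the curve class, which for a local curve reads $k<0$.
\end{itemize}

The construction of \cite{D2} answers, for Calabi--Yau local curves, a question from \cite{PT}: do stable pair invariants extend to other values of the stability parameter? We answer it for all local curves and all framings, and we determine exactly when the invariants vary.

\subsection{Construction results}
The first theorem gives the precise range in which the construction of \cite{D2} works unchanged.

\begin{theo}\label{rangethm}
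$(i)$ Let $k\le0$. For every $(r,e)$ and every noncritical $\delta$, $\mfm_\delta(\CX,r,e)$ is a quasi-projective scheme on which $\CC$ defines a $\bT$-equivariant perfect obstruction theory. The $\bT$-fixed locus is projective. If $v=1$, so is the fixed locus of every subgroup $t\mapsto(t^a,t^b)$ with $ab\neq0$.

$(ii)$ Let $k>0$. Then $\IH^3(X,\CC)\neq0$ for some rank two ADHM sheaf which is stable for a noncritical $\delta$. If $E_\infty=\CO_X$, there is a chamber in which $\mfm_\delta(\CX,2,e)$ has no $\bT$-equivariant perfect obstruction theory at all with virtual tangent class \eqref{eq:tvir}.
\end{theo}

To treat $k>0$ we enlarge the moduli problem.

\begin{defi}
An extended ADHM sheaf is an ADHM sheaf together with a map $\Phi_3:E\to E\otimes L_3$ such that
\[
[\Phi_3,\Phi_1]=[\Phi_3,\Phi_2]=0,\qquad \Phi_3\psi=0,\qquad \phi\Phi_3=0 .
\]
The torus $\bT$ scales $\Phi_3$ with weight $t_3=-t_1-t_2$.
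\end{defi}

Stability is now tested only on subbundles which are also preserved by $\Phi_3$. Let $\mfn_\delta(\CX,r,e)$ be the resulting moduli space.

\begin{theo}\label{mainthm}
For every $\CX$, every $(r,e)$ and every noncritical $\delta$, $\mfn_\delta(\CX,r,e)$ is a quasi-projective scheme with projective $\bT$-fixed locus. It carries a canonical $\bT$-equivariant virtual cycle of dimension $-rvk$. If $k\le0$, or if $|\delta|\gg0$, then $\mfn_\delta(\CX,r,e)=\mfm_\delta(\CX,r,e)$ and this cycle is the one defined by the perfect obstruction theory.
\end{theo}

\begin{defi}
The $\delta$-ADHM invariants of $\CX$ are the residue integrals
\[
A_\delta(r,e)=\int_{[\mfn_\delta(\CX,r,e)]^\vir}1\ \in\ \IQ(t_1,t_2).
\]
Descendent invariants are obtained by inserting a polynomial $\gamma(E)$ in the classes $\pi_*(\ch_j(E)\,\xi)$, $\xi\in H^*(X)$. The subscripts $\pm\infty$ refer to the chambers $\pm\delta\gg0$.
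\end{defi}

These are the $\bT$-equivariant invariants of \cite{D1,D2} whenever the latter are defined.

\subsection{Wallcrossing results}

\begin{theo}\label{indepthm}
For every $\CX$ and every $r\ge1$ the following are equivalent.

$(a)$ For all $1\le s\le r$ and all $e$, $A_\delta(s,e)$ is independent of the noncritical parameter $\delta\in\IR$.

$(b)$ $svk\le 2g-2$ for all $1\le s\le r$.
\end{theo}

For $k=0$, condition $(b)$ is the condition $g\ge1$ of \cite{CDP}. The possible positions of the poles of the local stable pair series are known, see \cite{OP,Schimpf}. The proof of theorem (\ref{indepthm}) decides when poles occur.

\begin{coro}\label{polecor}
Let $g\ge1$. The degree $r$ equivariant stable pair series of $Y$ is a Laurent polynomial in $q$ if and only if $rk\le2g-2$. Otherwise it has a pole of order exactly $rk-2g+2$ wherever $-q$ is a primitive $r$-th root of unity.
\end{coro}

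For irrational $\tau$ set
\[
Z^\tau=1+\sum_{r\ge1,\,e\in\IZ}A_{r\tau-e}(r,e)\,u^rq^e,\qquad \log Z^\tau=\sum_{r,e}C^\tau(r,e)\,u^rq^e ,
\]
and define $Z^{\pm\infty}$, $C^{\pm\infty}(r,e)$ in the same way from $A_{\pm\infty}(r,e)$. The logarithms exist by lemma (\ref{boundlemma}).

\begin{theo}\label{formulathm}
$(i)$ If $(r-1)vk\le2g$, then $C^\tau(r,e)$ equals $C^{+\infty}(r,e)$ for $e<r\tau$ and $C^{-\infty}(r,e)$ for $e>r\tau$. In particular, whenever $k\le0$,
\[
Z^\tau=\exp\Big(\sum_{e<r\tau}C^{+\infty}(r,e)\,u^rq^e+\sum_{e>r\tau}C^{-\infty}(r,e)\,u^rq^e\Big).
\]

$(ii)$ For every $\CX$, each rank $r$ descendent invariant of each chamber is obtained from asymptotic descendent invariants of ranks at most $r$ by a finite recursion. The recursion depends only on $g,k_1,k_2,v$ and $\deg E_\infty$.
\end{theo}

For $E_\infty=\CO_X$ the input of the recursion is given by \cite{Schimpf} and duality, so every invariant is effectively computable. When $(r-1)vk>2g$ we do not obtain a closed formula.

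Several tools come from elsewhere. The vanishing behind theorem (\ref{rangethm}.$i$) is a slope argument of the kind used for Fano threefolds in \cite{Thomas}. Adding $\Phi_3$ amounts to passing to the Calabi--Yau fourfold $K_Y$, and the virtual cycle is that of Oh and Thomas \cite{OT1}. Such extra fields appear in \cite{CL}, and for quasimaps in \cite{CZ}. The parameter $\tau$ is used as in \cite{Toda}. Master spaces with auxiliary flags are due to \cite{Thaddeus,Mochizuki,Joyce}. They are applied to local fourfolds in \cite{Bojko} and to general equivariant fourfold invariants in \cite{BKLT}. Proposition (\ref{wallprop}) below is a formula of this known type, and we prove the instance we need.

\medskip
{\bf Notation and Conventions.}
Tensor signs are often omitted. For any $S$, $\pi:S\times X\to S$ is the projection. We fix a point $p\in X$ with class $\omega\in H^2(X)$. In families, $L_a$ is linearized so that $c_1(L_a)=t_a+k_a\omega$. Slopes are denoted by $\mu$, equivariant Euler classes by $\eu$, and the theta class on any $\Pic^d(X)$ by $\Theta$. Homology means Borel--Moore homology with rational coefficients.

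\section{$\delta$-stability for extended ADHM sheaves}

\subsection{Definition and basic properties}\label{defsect}
Let $\CE$ be an extended ADHM sheaf. A subbundle of $E$ is \emph{invariant} if $\Phi_1,\Phi_2,\Phi_3$ preserve it. A \emph{Higgs subobject} is a nonzero invariant subbundle killed by $\phi$. A \emph{Higgs quotient} is a nonzero bundle $E/F$ with $F$ invariant and $\mathrm{Im}(\psi)\subseteq F$. Either may be all of $E$.

\begin{defi}
Let $\tau=(e+\delta)/r$. An extended ADHM sheaf of type $(r,e)$ is $\delta$-stable if all its Higgs subobjects have slope $<\tau$ and all its Higgs quotients have slope $>\tau$. The parameter $\delta$ is noncritical if $\delta\ne0$ and $s\tau\notin\IZ$ for $0<s<r$.
\end{defi}

For $\Phi_3=0$ this is a rearrangement of \cite[Def. 2.1]{D2}. Stability is locally constant in noncritical $\delta$, so $\tau$ may be taken rational or irrational as convenient.

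The dual of $\CE$ is $(E^\vee L_1L_2,\Phi_a^\vee,-\psi^\vee,\phi^\vee)$, with framing $E_\infty^\vee$. Duality exchanges Higgs subobjects with Higgs quotients, and $\delta$ with $-\delta$.

\begin{lemm}\label{vanlemma}
If $k\le0$, then $\Phi_3=0$ for every $\delta$-stable $\CE$.
\end{lemm}

\begin{proof}
Otherwise $Q=E/\ker\Phi_3$ is a Higgs quotient, and the saturation of the image of $Q\otimes L_3^{-1}\hookrightarrow E$ is a Higgs subobject. Hence $\mu(Q)>\tau>\mu(Q)-k$, which forces $k>0$.
\end{proof}

\subsection{Boundedness results}

\begin{lemm}\label{boundlemma}
There is a constant $c=c(\CX,r)$ such that the following hold for $\CE$ of rank $r$. If all Higgs quotients have slope $\ge\tau$, then $\mu_{\min}(E)\ge\min(\tau,0)-c$. If all Higgs subobjects have slope $\le\tau$, then $\mu_{\max}(E)\le\max(\tau,0)+c$.
\end{lemm}

\begin{proof}
Let $l=\max(0,k_1,k_2,k_3)$. Let $F\subsetneq E$ be the last step of the Harder--Narasimhan filtration of $E$ at which the slope drops by more than $l$, or $F=0$ if there is none. Then $\Hom(F,(E/F)L_a)=0$, so $F$ is invariant. Also $\mu_{\max}(E/F)\le\mu_{\min}(E)+(r-1)l$. If $\psi$ maps nontrivially to $E/F$, then $\mu_{\max}(E/F)\ge\mu_{\min}(E_\infty)$. If not, $E/F$ is a Higgs quotient and $\mu_{\max}(E/F)\ge\tau$. This proves the first claim, and the second is dual.
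\end{proof}

\begin{lemm}\label{asymplemma}
Fix $(r,e)$. For $\delta\gg0$, $\CE$ is $\delta$-stable if and only if it has no Higgs quotient. For $|\delta|\gg0$, every $\delta$-stable $\CE$ has $\Phi_3=0$.
\end{lemm}

\begin{proof}
If $\CE$ has no Higgs quotient, then $\mu_{\min}(E)\ge-c$. As $e$ is fixed, $\mu_{\max}(E)$ is bounded above, so $\CE$ is stable for large $\tau$.

Conversely, let $E_0$ be the saturation of the sum of the images of the maps $w\psi$, where $w$ runs over words of length $<r$ in the $\Phi_a$. It is the smallest invariant subbundle containing $\mathrm{Im}(\psi)$. It is generically a quotient of a fixed bundle, so its degree is bounded below. If $\CE$ has a Higgs quotient, then $E/E_0$ is one, of slope bounded above, and $\CE$ is unstable for large $\tau$.

Finally, $\Phi_3\neq0$ would give the Higgs quotient $E/\ker\Phi_3$. The case $\delta\ll0$ is dual.
\end{proof}

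\subsection{Flags and walls}
Let $[r]=\{1,\dots,r\}$ and $J\subseteq[r]$. A \emph{$J$-flag} on a bundle $E$ of rank $|J|$ is a filtration $0=V_0\subseteq\dots\subseteq V_r=E_p$ such that $\ell_i=V_i/V_{i-1}$ is a line for $i\in J$ and zero otherwise. The maps $\Phi_a$ need not preserve it. A subbundle or quotient bundle $F$ inherits an $I$-flag for some $I\subseteq J$, and we say that $F$ has type $(I,\deg F)$. For $\theta$ in the convex set
\[
\Delta=\{\theta\in\IR^r:\ \theta_1<\dots<\theta_r<\theta_1+1\}
\]
put $\theta_I=\sum_{i\in I}\theta_i$ and $\deg_\theta F=\deg F-\theta_I$. A flagged extended ADHM sheaf is \emph{$\theta$-semistable} if $\deg_\theta\le0$ on Higgs subobjects and $\deg_\theta\ge0$ on Higgs quotients. It is \emph{$\theta$-stable} if these inequalities are strict.

The \emph{walls} are the hyperplanes $\Pi(I,d)=\{\theta_I=d\}$ with $I\ne\emptyset$ and $d\in\IZ$. They are pairwise distinct and locally finite. A point of $\Delta$ is \emph{generic} if it lies on no wall, and \emph{general on a wall} if it lies on no other. We use two kinds of moduli spaces.
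\begin{itemize}
\item If $\theta$ lies on no wall $\Pi(I,d)$ with $I\subseteq J$, then $N_\theta(J,e)$ parameterizes $\theta$-stable $J$-flagged objects of degree $e$. For $J=\emptyset$ it is a point if $e=0$ and is empty otherwise.
\item If $\theta$ is general on $\Pi(I,d)$, then $H_\theta(I,d)$ parameterizes $I$-flagged bundles $F$ of degree $d$ with commuting maps $\Phi_a:F\to FL_a$, $a=1,2,3$, and a trivialization of $\ell_{\min I}$. We require $\deg_\theta<0$ on proper nonzero invariant subbundles. This space does not depend on $E_\infty$.
\end{itemize}
If $\tau$ is irrational and $\theta$ is close to $(\tau,\dots,\tau)$, then $N_\theta(J,e)$ is the bundle of complete flags in $E_p$ over $\mfn_{|J|\tau-e}(\CX,|J|,e)$.

\section{Moduli stacks and torus actions}

\subsection{Moduli spaces and properness of fixed loci}\label{gitsect}
As in \cite{D2}, we use Schmitt's construction \cite[Thms. 3.6.1, 3.7.1, 3.7.2]{Schmitt}. Consider bundles of fixed ranks and degrees on the vertices of a quiver whose arrows are twisted by line bundles. Let $\vartheta=\sum_j(\sigma_j\deg_j+\rho_j\rk_j)$ vanish on this type, with $\sigma_j\in\IQ_{>0}$ and $\rho_j\in\IQ$. Call an object semistable if $\vartheta\le0$ on its subobjects. Then the semistable stack is a quotient $[R/G]$ with $G$ reductive, and $R$ has a good quotient. Traces along oriented cycles define a projective morphism from this quotient to an affine space. The polarization is linearized for the scaling of the arrows.

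\begin{prop}\label{gitprop}
For $\theta\in\Delta$, the stack of $\theta$-semistable objects of type $(J,e)$ is of the form $[R/G]$, with a quasi-projective good quotient $W$. There is a projective $\bT$-equivariant morphism $h:W\to B$ to an affine scheme with at most one $\bT$-fixed point.

The spaces $N_\theta(J,e)$, $H_\theta(I,d)$ and, for noncritical $\delta$, $\mfn_\delta(\CX,r,e)$ are quasi-projective schemes with such a morphism. In particular their $\bT$-fixed loci are projective.
\end{prop}

\begin{proof}
We may assume that $J=[r]$ and that $\theta$ is rational. Let $E^j\subseteq E$ be the sheaf of sections whose value at $p$ lies in $V_j$. A flagged bundle is the same as a cycle
\[
E^r(-p)\to E^1\to\dots\to E^r=E,\qquad \deg E^j=e-r+j,
\]
in which each full turn is multiplication by the canonical section of $\CO_X(p)$. Add the loops $\Phi_a$ at $E^r$. Add a vertex carrying a line bundle $U$ of degree zero, and maps $\psi:E_\infty U\to E$ and $\phi:E\to E_\infty UL_1L_2$. Writing $E_\infty$ as a quotient and as a subbundle of sums of line bundles turns $\psi,\phi$ into finitely many arrows subject to closed conditions. The relations and the condition $U\simeq\CO_X$ are also closed. Our stack is the $\IC^\times$-torsor of trivializations of $U$ over the resulting closed substack, and it has the same good quotient.

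Set $\sigma_j=\theta_{j+1}-\theta_j$ for $j<r$ and $\sigma_r=1+\theta_1-\theta_r$, and define
\[
\vartheta(F^\bullet,U')=\sum_j\sigma_j\deg F^j-\theta_1\rk F^r+\deg U'-\rk(U')\deg_\theta E .
\]
A saturated subobject has $F^j=F\cap E^j$ for an invariant subbundle $F$, and $U'=0$ or $U$. In these two cases $\vartheta$ equals $\deg_\theta F$ and $-\deg_\theta(E/F)$. So $\vartheta$-semistability is $\theta$-semistability. This gives $W$ and the trace map $h$. Let $B$ be the image of $h$.

The traces are $\bT$-eigenfunctions. Over the generic point of $X$, and up to powers of the section of $\CO_X(p)$, each is either $\tr w$ or a product of matrix entries of maps $\phi w\psi$, with $w$ a word in the $\Phi_a$. At a fixed point of $B$ the traces of nonzero weight vanish. In particular $\Phi_3$ is nilpotent. A nonconstant trace of weight zero must involve $\Phi_3$. It then vanishes as well, because $\Phi_3$ is nilpotent, commutes with $\Phi_1,\Phi_2$ and kills $\psi$. So $B$ has at most one fixed point.

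The same argument applies without the flag, or without the vertex $U$. In the three spaces listed, all semistable objects are stable. Stable quiver bundles have only scalar automorphisms, which are removed by trivializing $U$ or $\ell_{\min I}$. Each of these stacks therefore equals its good quotient.
\end{proof}

\subsection{Virtual cycles}\label{virsect}
Let $\mfy$ be a derived Artin stack, locally of finite presentation, with a torus action and with tangent complex $\IT_\mfy$ of amplitude $[-1,2]$. The classical truncation of $T^*[-2]\mfy$ is the cone
\[
\mfy^+=\mathrm{Spec}\,\mathrm{Sym}\,h^2(\IT_\mfy)
\]
over the truncation of $\mfy$. The stack $T^*[-2]\mfy$ has an invariant $(-2)$-shifted symplectic form \cite{Calaque}.

It also has a canonical orientation. If $T^\bullet$ is a local resolution of $\IT_\mfy$, the self-dual tangent complex has middle term $T^1\oplus T^{1\vee}$. We take $(-1)^{\rk T^2}$ times the orientation for which $T^1$ is positive. This choice is unchanged on adding acyclic summands to $T^\bullet$, and is compatible with direct sums.

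Let $U\subset\mfy^+$ be an invariant open substack which is a quasi-projective scheme with a linearized polarization. By \cite{OT1,Park} it has an equivariant cycle $[U]^\vir$ of dimension $\rk\IT_\mfy$. We use the following properties.
\begin{itemize}
\item[(V1)] If $h^2(\IT_\mfy)=0$ along $U$, then $[U]^\vir$ is the cycle of the perfect obstruction theory $\IT_\mfy^\vee$ \cite[Prop. 1.18]{Park}.
\item[(V2)] If $f:\mfy'\to\mfy$ is smooth and representable, then $\mfy'^+=\mfy^+\times_\mfy\mfy'$, and virtual cycles correspond under smooth pullback. This is \cite[Thm. 0.1]{Park}, with the compatibility diagram given by the Lagrangian correspondence $T^*[-2]\mfy\leftarrow f^*T^*[-2]\mfy\to T^*[-2]\mfy'$.
\item[(V3)] $[U_1\times U_2]^\vir=[U_1]^\vir\times[U_2]^\vir$ in homology. Indeed normal cones are multiplicative, and in homology the localized square root Euler class is a topological localized Euler class \cite{OT2}.
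\item[(V4)] The fixed locus $\iota:U^f\to U$ is open in $(\mfy^f)^+$, where $\mfy^f$ is the derived fixed stack. After localization, $[U]^\vir=\iota_*\big([U^f]^\vir/\eu(\IT_\mfy^{\rm mov})\big)$. This is \cite[Thm. 7.1]{OT1}, \cite[Prop. A.5]{Park}. No sign appears, since the factor $(-1)^{\rk T^2}$ converts $\eu(T^{2\vee})$ into $\eu(T^2)$.
\end{itemize}
If $U^\bT$ is projective, we define $\int_U$ by (V4). For the spaces of proposition (\ref{gitprop}) this is the pushforward by $h$, because $H_*^\bT(B)\otimes\IQ(t_1,t_2)=H_*(B^\bT)\otimes\IQ(t_1,t_2)$.

Now let $\mfa$ be the derived stack of all ADHM sheaves. Over the stack of bundles, it is the derived zero locus of $[\Phi_1,\Phi_2]+\psi\phi$, viewed as a map from the derived total space of $R\pi_*\CC^1$ to that of $R\pi_*\CC^2$. Its tangent complex is $R\pi_*\CC[1]$. This has amplitude $[-1,2]$, class \eqref{eq:tvir}, and rank $-rvk$.

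\begin{lemm}\label{pluslemma}
$\mfa^+$ is the stack of extended ADHM sheaves, $\bT$-equivariantly.
\end{lemm}

\begin{proof}
For a family over $S$, $h^2(\IT_\mfa)$ is the cokernel of $R^1\pi_*\CC^1\to R^1\pi_*\CC^2$. By relative Serre duality, a map from it to $\CO_S$ is a section $\Phi_3$ of $\CC^{2\vee}K_X=E^\vee EL_3$ killed by the transpose of $\CC^1\to\CC^2$. That transpose sends $\Phi_3$ to $([\Phi_2,\Phi_3],[\Phi_3,\Phi_1],\Phi_3\psi,\phi\Phi_3)$.
\end{proof}

\begin{proof}[Proof of theorems (\ref{mainthm}) and (\ref{rangethm}.$i$)]
By lemma (\ref{pluslemma}), $\mfn_\delta$ is open in $\mfa^+$. Proposition (\ref{gitprop}) then gives quasi-projectivity, the projective fixed locus and the virtual cycle. The locus $\Phi_3=0$ in $\mfn_\delta$ is $\mfm_\delta$, and the whole cone over $\mfm_\delta$ lies in $\mfn_\delta$.

Suppose $k\le0$ or $|\delta|\gg0$. Lemmas (\ref{vanlemma}) and (\ref{asymplemma}) show that $\Phi_3=0$ at every closed point. Hence $h^2(\IT_\mfa)$ vanishes on $\mfm_\delta$, we have $\mfn_\delta=\mfm_\delta$ as schemes, and (V1) applies. The invariants agree with those of \cite{D1,D2}, since the cycle of a perfect obstruction theory depends only on its $K$-theory class \cite{Siebert}.

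Finally let $v=1$ and $k\le 0$, and take a point fixed by $t\mapsto(t^a,t^b)$ with $ab\ne0$. Then $\tr\Phi_1^j=\tr\Phi_2^j=0$ for $j>0$, so $\Phi_1,\Phi_2$ are nilpotent. Their commutator has rank at most one, so they are simultaneously triangularizable at the geometric generic point of $X$ \cite{Guralnick}. Thus $\tr w=0$ for every nonempty word, and $\phi w\psi=-\tr(w[\Phi_1,\Phi_2])=0$ for every word. The fixed locus lies in one fibre of $h$, and is projective.
\end{proof}

The spaces $N_\theta(J,e)$ are open in $\mfy^+$ for a flag bundle $\mfy\to\mfa$. The same holds for $H_\theta(I,d)$, with $E_\infty=0$ and with the trivialization added to the flag. Hence they have virtual cycles. We write $\int^\fl$ for the integral with the Euler class of the relative tangent bundle of the flags inserted, and set
\[
\langle\gamma\rangle_\theta(J,e)=\int^\fl_{N_\theta(J,e)}\gamma(E).
\]
For irrational $\tau$ and $\theta$ close to $(\tau,\dots,\tau)$, (V2) gives
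\begin{equation}\label{eq:flag}
\langle\gamma\rangle_\theta(J,e)=|J|!\int_{\mfn_{|J|\tau-e}(\CX,|J|,e)}\gamma(E).
\end{equation}

\subsection{Failure of virtual smoothness for $k>0$}

\begin{proof}[Proof of theorem (\ref{rangethm}.$ii$)]
First let $E_\infty=\CO_X$. Take $\Phi_1=\Phi_2=\phi=0$ and an extension
\[
0\to\CO_X\xrightarrow{\ \psi\ }E\to Q\to0
\]
with $Q$ a line bundle. If $g=0$, let $E=\CO(1)^{\oplus2}$, $Q=\CO(2)$ and $1<\tau<2$. If $g\ge1$, let $\deg Q=1$, let the extension be nonsplit, and let $\frac12<\tau<1$. In both cases $E$ is semistable of slope $<\tau$, and the only Higgs quotient is $Q$. So the object is stable.

We have $\Hom(Q,EL_3)\ne0$ if $g=0$, and also if $g\geq 1$ and $Q=L_3(-(k-1)p)$. By lemma (\ref{pluslemma}), $\IH^3(X,\CC)\neq0$. For general $E_\infty$, twist this example by a line bundle $A$ which receives a nonzero map from $E_\infty$, and add $\deg A$ to $\tau$.

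Return to $E_\infty=\CO_X$, and suppose that an equivariant perfect obstruction theory with class \eqref{eq:tvir} exists. Pull back its dual to a family $S$ of the above objects, on which $\bT$ acts trivially, and take the part of weight $t_1+t_2$. The corresponding part of $\CC$ is quasi-isomorphic to $E^\vee QL_1L_2[-2]$. So this weight does not occur in the Zariski tangent spaces $\IH^1(X,\CC)$. It follows that
\[
\Omega=R\pi_*(E^\vee QL_1L_2)=R\pi_*(QL_1L_2)+R\pi_*(L_1L_2)
\]
is the class of a vector bundle on $S$. For $g=0$ its rank is $-2k<0$, a contradiction.

For $g\ge1$ its rank is $2g-1-2k$. Let $\mathcal Q$ be the Poincar\'e bundle on $\Pic^1(X)\times X$, trivial along $p$. Let $S$ be the bundle of lines in $R^1\pi_*\mathcal Q^{-1}$, of dimension $2g-1$. It carries a universal nonsplit extension with $Q=\mathcal Q\otimes\CO_S(-1)$. Put $\zeta=c_1(\CO_S(1))$. For any line bundle $L$ on $X$, $\ch R\pi_*(\mathcal Q^{\pm1}L)$ equals its rank minus $\Theta$. Therefore
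\[
\int_S\zeta^{2g-1-i}\,\frac{\Theta^i}{i!}=(-1)^{g-i}\binom gi,\qquad c(\Omega)=\sum_i\frac{(-\Theta)^i}{i!}(1-\zeta)^{g-k-i},
\]
and
\[
\int_Sc_{2g-1}(\Omega)=(-1)^g\sum_i\binom gi\binom{g+k-2}{2g-1-i}=(-1)^g\binom{2g+k-2}{2g-1}\neq0 .
\]
A vector bundle has no Chern classes above its rank, so this is again a contradiction.
\end{proof}

\section{Wallcrossing behavior}

\subsection{A single wall}
Let $\theta$ be general on $\Pi(I,d)$ and put $s=|I|$. Let $\theta^\pm$ be nearby generic points with $\pm(\theta^\pm_I-d)>0$. The space $N_\theta(J,e)$ can change across the wall only if $I\subseteq J$. In that case write
\[
N'=N_\theta(J\setminus I,e-d),\qquad H=H_\theta(I,d),
\]
with universal bundles $E'$ and $F$. On $N'\times H$ define
\[
\Xi=R\pi_*\big(F\,(1-L_3)\,A\big),\qquad A=E_\infty^\vee-E'^\vee(1-L_1)(1-L_2).
\]
The class $\Xi$ has rank $-svk$. Let $\mfz$ be the standard character of an auxiliary $\IC^\times$, let $z=c_1(\mfz)$, and let $[z^{-1}]$ denote the coefficient in the expansion at $z=\infty$.

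\begin{prop}\label{wallprop}
With $\varepsilon=(-1)^{\chi(X,F^\vee E_\infty L_1L_2)}$, which depends only on $\CX,s,d$,
\begin{equation}\label{eq:wall}
\langle\gamma\rangle_{\theta^+}(J,e)-\langle\gamma\rangle_{\theta^-}(J,e)=\varepsilon\,[z^{-1}]\int^\fl_{N'\times H}\gamma(E'\oplus F\mfz)\sum_{j\ge0}z^{svk-j}c_j(-\Xi).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} Consider the Jordan--H\"older factors of a $\theta$-semistable object, viewed as a quiver bundle as in section (\ref{gitsect}). Every unframed factor has type $(I,d)$, and distinct factors have disjoint index sets. So a strictly semistable object has exactly two factors, one from $N'$ and one from $H$. Its automorphism group is trivial unless it is their direct sum, when it is the group $\IC^\times$ scaling $F$.

Only the sign of $\deg_\theta$ on the type $(I,d)$ changes near $\theta$. Hence $N_+=N_{\theta^+}(J,e)$ consists of the $\theta$-semistable objects with no Higgs quotient of this type. Likewise $N_-=N_{\theta^-}(J,e)$ consists of those with no Higgs subobject of this type.

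{\bf Step 2.} Let $\ell=\ell_{\min I}$. Over the semistable stack $[R/G]$ form the bundle of lines in $\CO\oplus\ell\mfz^{-1}$, with homogeneous coordinates $[a:b]$. Let $\IM$ be the open substack defined by
\[
b=0\ \Rightarrow\ \CE\in N_+,\qquad\qquad a=0\ \Rightarrow\ \CE\in N_- .
\]
One parameter subgroups with a limit in $R$ correspond to filtrations with semistable graded object. By step 1 and the relative Hilbert--Mumford criterion \cite{GHH}, $N_\pm$ is the semistable locus of $\ell^{\pm1}$ relative to $W$. Locally over $W$, the invariant sections of $(\CO(2)\otimes\ell)^n$ are spanned by the products $a^{n+j}b^{n-j}f$, with $f$ an invariant section of $\ell^j$. Thus $\IM$ is the semistable locus of $\CO(2)\otimes\ell$. Its stabilizers are trivial by step 1. So $\IM$ is a scheme, projective over $W$ and hence over $B$.

The scheme $\IM$ is open in $\mfy^+$, where $\mfy$ is the same $\mathbb P^1$-bundle over the derived stack of flagged ADHM sheaves. It therefore has a $\bT\times\IC^\times$-equivariant virtual cycle. The second factor acts trivially on $B$, so pushing forward to $B$ shows that
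\begin{equation}\label{eq:poly}
\int^\fl_\IM\gamma(E)\in\IQ(t_1,t_2)[z].
\end{equation}

{\bf Step 3.} The $\IC^\times$-fixed locus contains $N_+=\{b=0\}$ and $N_-=\{a=0\}$, with normal Euler classes $c_1(\ell)-z$ and $z-c_1(\ell)$. The locus $ab\ne0$ parameterizes objects with a trivialization of $\ell$. A fixed family there has a weight decomposition with the framing in weight zero and $\ell$ in weight one. By step 1 this part of the fixed locus is $N'\times H$, with $E=E'\oplus F\mfz$. The derived structures agree, since the tangent complex of the product is the weight zero part of $\IT_\mfy$.

The moving part of the flag tangent bundle cancels against the same factor of the inserted Euler class. By \eqref{eq:tvir}, the rest of the normal class is
\[
\mfz\,R\pi_*(FA)+\mfz^{-1}R\pi_*(F^\vee A'),\qquad A'=E_\infty L_1L_2-E'(1-L_1)(1-L_2).
\]
We have $A'^\vee K_X=L_3A$. By Serre duality the second term is dual to $-\mfz\,R\pi_*(FL_3A)$, and its rank is $\chi(X,F^\vee E_\infty L_1L_2)$. So the Euler class of the displayed sum is $\varepsilon\,\eu(\mfz\,\Xi)$.

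Apply (V4) and (V3) to \eqref{eq:poly}. The coefficient of $z^{-1}$ is zero, and the three fixed loci contribute $-\langle\gamma\rangle_{\theta^+}$, $\langle\gamma\rangle_{\theta^-}$ and the right side of \eqref{eq:wall}.
\end{proof}

\subsection{The action of the Jacobian}
Tensoring by $\CO_X(np)$ identifies $H_\theta(I,d)$ with $H_{\theta+n}(I,d+sn)$, where $n$ is added to every $\theta_i$. Let $\Xi_n$ be the class $\Xi$ with $F$ replaced by $F(np)$. Using $\det:H\to\Pic^d(X)$, put
\[
V_\theta(I,d)=s^{-2g}\int^\fl_H{\det}^*[\mathrm{pt}]\ \in\IQ(t_1,t_2).
\]

\begin{lemm}\label{jaclemma}
Let $\beta$ be a polynomial in $c_1(E'_p)$ and $c_1(F_p)$, and let
\[
K_m(\beta,n)=\int^\fl_{N'\times H}\beta\,c_{2g+m}(-\Xi_n).
\]

$(i)$ $K_m=0$ for $m<0$. For $m\ge0$, $K_m$ is a polynomial in $n$ of degree at most $m$.

$(ii)$ If $(J,e)=(I,d)$, the coefficient of $n^m$ in $K_m(1,n)$ is $(svt_3)^{g+m}V_\theta(I,d)/m!$.

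$(iii)$ If $m\le1$, then $K_m(1,0)$ is $\langle1\rangle_\theta(J\setminus I,e-d)$ times a factor independent of $(J,e)$.
\end{lemm}

\begin{proof}
Let $\mathcal P$ be the Poincar\'e bundle on $\Jac(X)\times X$, trivial along $p$. Its class $\eta$ lies in $H^1(\Jac)\otimes H^1(X)$ and satisfies $\eta^2=-2\Theta\omega$. Tensoring by $\mathcal P$ defines an action $\alpha:\Jac\times H\to H$.

The automorphism $(P,F)\mapsto(P,F\otimes P)$ of $\Jac\times H$ comes from an automorphism of the derived stacks. By (V2) it preserves $[\Jac]\times[H]^\vir$. Change variables by this automorphism, and use that $P\mapsto\det F\otimes P^{-s}$ has degree $s^{2g}$. For every class $\Gamma$ we get
\begin{equation}\label{eq:average}
\int^\fl_{N'\times H}\Gamma=s^{-2g}\int^\fl_{N'\times\Jac\times H}\alpha^*\Gamma\cdot{\det}^*[\mathrm{pt}],
\end{equation}
with $\det$ taken on the factor $H$. Note that $\alpha^*$ fixes $\beta$ and the flag Euler class.

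By Grothendieck--Riemann--Roch,
\[
\ch(\alpha^*\Xi_n)=\pi_*\Big(e^{\eta+n\omega}\sum_jY_j\Big),\qquad \sum_jY_j=\ch\big(F(1-L_3)A\big)\,\mathrm{td}(X),
\]
where $Y_j$ has complex degree $j$. We have $Y_0=0$ and $Y_1=-sv(t_3+k\omega)$. The bundle $E'$ enters only for $j\ge3$.

Define the \emph{excess} of a monomial to be its complex degree, minus its real degree in $H^*(\Jac)$, minus its degree in $n$. Then $e^{\eta+n\omega}$ has excess $0$, and the terms coming from $Y_j$ have excess $j-1$. Consequently
\[
\log c(-\alpha^*\Xi_n)=\sum_{j\ge1}(-1)^j(j-1)!\,\ch_j(\alpha^*\Xi_n)=svt_3\,(n+\Theta)+(\text{terms of excess}\ge1),
\]
and all terms involving $E'$ have excess at least $2$.

Only monomials of degree $2g$ in $H^*(\Jac)$ contribute to \eqref{eq:average}. In $c_{2g+m}$, such a monomial of degree $l$ in $n$ has excess $m-l$. So $l\le m$, which is $(i)$. The monomials with $l=m$ come from $\exp(svt_3(n+\Theta))$, and $\int_{\Jac}\Theta^g=g!$ gives $(ii)$. If $m\le1$, no contributing monomial involves $E'$, which gives $(iii)$.
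\end{proof}

From now on let $x$ be the descendent $c_1(E_p)$.

\begin{coro}\label{nowall}
If $svk+l\le2g-2$, then $\langle x^l\rangle_\theta(J,e)$ does not change across any wall $\Pi(I,d)$ with $|I|=s$.
\end{coro}

\begin{proof}
In \eqref{eq:wall}, $x$ becomes $sz+c_1(F_p)+c_1(E'_p)$. The right side is then a combination of integrals $K_m$ with $2g+m\le svk+l+1<2g$.
\end{proof}

Any two generic points of $\Delta$ are joined by a path crossing finitely many walls, each at a general point. So corollary (\ref{nowall}) and \eqref{eq:flag} prove $(b)\Rightarrow(a)$ in theorem (\ref{indepthm}).

\subsection{Reduction to asymptotic invariants}

\begin{proof}[Proof of theorem (\ref{formulathm}.$i$)]
Take commuting variables $u_1,\dots,u_r$ with $u_i^2=0$, put $u_J=\prod_{i\in J}u_i$, and set
\[
\CZ_\theta=\sum_{J,e}\langle1\rangle_\theta(J,e)\,u_Jq^e .
\]
The sum is finite by lemma (\ref{boundlemma}). For $\theta$ near $(\tau,\dots,\tau)$, \eqref{eq:flag} says that $\CZ_\theta$ is $Z^\tau$ evaluated at $u=u_1+\dots+u_r$. There the coefficient of $u_{[r]}q^e$ in $\log\CZ_\theta$ is $r!\,C^\tau(r,e)$.

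The jump across $\Pi(I,d)$ is $\varepsilon K_m(1,0)$ with $m=svk+1-2g$. If $s<r$, the hypothesis gives $m\le1$. By lemma (\ref{jaclemma}.$iii$),
\[
\CZ_{\theta^+}=\CZ_{\theta^-}\,(1+\kappa\,u_Iq^d)
\]
for some $\kappa\in\IQ(t_1,t_2)$. This holds also for $s=r$, since $N'$ is then a point or empty. So $\log\CZ_\theta$ changes by $\kappa\,u_Iq^d$. Its coefficient of $u_{[r]}q^e$ is therefore constant on each side of $\Pi([r],e)$.

For $\tau\ge0$, the degrees occurring in each rank are bounded below uniformly in $\tau$, by lemma (\ref{boundlemma}). Hence $C^\tau(r,e)$ involves a fixed finite set of types, and equals $C^{+\infty}(r,e)$ for $\tau\gg0$. The case $\tau\ll0$ is the same.
\end{proof}

\begin{proof}[Proof of theorem (\ref{formulathm}.$ii$)]
For a family $F$ of rank $s$, let $\bar F$ be the formal twist with $\ch\bar F=\ch(F)\exp(-c_1(F_p)/s)$. The coefficient $[z^{-1}]$ is invariant under translation of $z$, so we may replace $F$ by $\bar F$ throughout \eqref{eq:wall}. By Grothendieck--Riemann--Roch and the K\"unneth formula, the right side becomes a universal finite sum of products
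\[
\langle\gamma'\rangle_\theta(J\setminus I,e-d)\cdot\int^\fl_{H_\theta(I,d)}\gamma''(\bar F).
\]
We determine both kinds of factors by induction on the rank. Assume they are known in ranks less than $r$.

Let $\theta$ be generic with $\theta_{[r]}>e$. Join it, within the convex set $\{\theta_{[r]}>e\}\subset\Delta$, to a point near $(\tau,\dots,\tau)$ with $\tau\gg0$. Walls $\Pi([r],d)$ with $d\neq e$ contribute nothing, and the other walls crossed involve only smaller ranks. This expresses $\langle\gamma\rangle_\theta([r],e)$ through the chamber $+\infty$ and known terms. If $\theta_{[r]}<e$, use $-\infty$.

Next let $\theta$ be general on $\Pi([r],d)$, and choose $l\ge0$ with $m=rvk+l+1\ge0$. Let $D(n)$ be the jump at $\theta+n$ of the invariant of degree $d+rn$ with insertion $\gamma(\bar E(-np))\,(x/r)^l$, divided by its sign $\varepsilon$. It is known by the previous paragraph. By \eqref{eq:wall},
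\[
D(n)=\int^\fl_H\gamma(\bar F)\,c_m(-\bar\Xi_n),
\]
where $\bar\Xi_n$ is formed with $\bar F$. Now $\bar\Xi_n=\bar\Xi_0+n\,\big(\bar F(1-L_3)E_\infty^\vee\big)_p$, and the last class has rank $0$ and first Chern class $-rvt_3$. So $c_m(-\bar\Xi_n)$ is a polynomial in $n$ with leading term $(rvt_3n)^m/m!$. Taking the $m$-th difference gives
\[
\int^\fl_H\gamma(\bar F)=(rvt_3)^{-m}\sum_{n=0}^m(-1)^{m-n}\binom mn D(n).
\]
This completes the induction, and \eqref{eq:flag} gives the theorem.
\end{proof}

\section{The range of chamber independence}

\subsection{Poles of the stable pair series}
For $E_\infty=\CO_X$ put
\[
P_r(g,k_1,k_2;l)=\sum_eq^e\int_{\mfm_{+\infty}(\CX,r,e)}x^l .
\]
For $l=0$ this is the stable pair series of $Y$ up to a power of $q$. Suppose $g\ge1$ and $rk\le2g-2$. The implication $(b)\Rightarrow(a)$ gives $A_{+\infty}(r,e)=A_{-\infty}(r,e)$. By lemma (\ref{boundlemma}), the left side vanishes for $e\ll0$ and the right side for $e\gg0$. Hence
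\begin{equation}\label{eq:laurent}
P_r(g,k_1,k_2;0)\in\IQ(t_1,t_2)[q^{\pm1}]\qquad\text{if } g\ge1 \text{ and } rk\le2g-2 .
\end{equation}
Corollary (\ref{polecor}) follows from this and the next proposition.

\begin{prop}\label{poleprop}
Let $g\ge1$ and $rk+l>2g-2$. Then $P_r(g,k_1,k_2;l)$ has a pole of order exactly $rk+l-2g+2$ wherever $-q$ is a primitive $r$-th root of unity.
\end{prop}

\begin{proof}
We use theorem (\ref{localthm}) and its notation. Extend the order of vanishing at the given point to a valuation $\val$ on the algebraic closure of $\IC(t_1,t_2,q)$.

{\bf Step 1.} Exactly one matrix entry of $\mathsf D$ has a pole there, namely the diagonal entry at $y_r$, and the pole is simple. So the coefficients of the characteristic polynomial have at most simple poles, and the trace has one. By the Newton polygon, one eigenvalue $m_*$ has valuation $-1$ and all others have valuation $\ge0$.

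Let $\mathsf D'$ be the block of $\mathsf D$ on the span of the $y_\nu\ne y_r$, and let $w'$ be the component of $\mathsf Dy_r$ in that span. The eigenvector of $m_*$ is
\[
w_*=y_r+\sum_{j\ge0}m_*^{-j-1}\,\mathsf D'^{\,j}w' .
\]
The operator $\mathsf D$ raises the number of parts by at most one. The entries which raise it are positive multiples of $t_1t_2$. So the coefficient of $y_1^r$ in $w_*$ has valuation exactly $r-1$. It follows that
\[
\val\langle w_*,w_*\rangle=0,\qquad\val\langle{\bf1},w_*\rangle=r-1,\qquad\val\langle \mathsf C_a,w_*\rangle=-1 .
\]
Thus $\val G_*=-2(r-1)$ and $\val b_{a,*}=r$. The corresponding term of \eqref{eq:tqft} has valuation
\[
-l-2(r-1)(g-1)+r(k_1+k_2)=-(rk+l-2g+2).
\]

{\bf Step 2.} It remains to show that the other terms have valuation $\ge0$. For $j\ge1$, the power sums $\sum_\lambda b_{1,\lambda}^j=P_r(1,j,0;0)$ are Laurent polynomials by \eqref{eq:laurent}. By Newton's identities, $\val b_{1,\lambda}\ge0$ for all $\lambda$, and $\prod_\lambda b_{1,\lambda}$ is a Laurent polynomial.

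At $t_1+t_2=0$ this product specializes to $\prod_\nu\beta_\nu$. Among all partitions of $r$ there are exactly $r$ boxes of hook length $r$, one in each hook partition. So the specialization vanishes to order $r$. The order of vanishing cannot drop under specialization, hence $\sum_\lambda\val b_{1,\lambda}\le r$. Since $\val b_{1,*}=r$, we get $\val b_{1,\lambda}=0$ for $\lambda\ne*$. The same holds for $b_{2,\lambda}$.

Finally, the power sums $\sum_\lambda(G_\lambda b_{1,\lambda}^2)^j=P_r(j+1,2j,0;0)$ are Laurent polynomials by \eqref{eq:laurent}. So $\val G_\lambda\ge0$ for $\lambda\neq*$. As $g\ge1$, this proves the claim.
\end{proof}

\subsection{Conclusion of the proof of theorem (\ref{indepthm})}
Suppose $(b)$ fails, and let $r$ now be the least rank with $rvk>2g-2$. By corollary (\ref{nowall}), $\langle1\rangle_\theta([r],e)$ can change only across $\Pi([r],e)$. Let $\theta$ be general on this wall and let $m=rvk+1-2g\ge0$. By \eqref{eq:flag}, \eqref{eq:wall} and lemma (\ref{jaclemma}),
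\[
r!\,\big(A_{+\infty}-A_{-\infty}\big)(r,e+rn)=\pm\Big(\frac{(rvt_3)^{g+m}}{m!}\,V_\theta([r],e)\,n^m+\text{lower powers of }n\Big).
\]
It therefore suffices to find $e$ and $\theta$ with $V_\theta([r],e)\neq0$.

If $r=1$, the fixed locus of $H$ is $\Pic^e(X)$, with its fundamental class and with normal class $R\pi_*(L_1+L_2-L_1L_2)$. Hence
\[
V_\theta([1],e)=t_1^{\,g-1-k_1}\,t_2^{\,g-1-k_2}\,(t_1+t_2)^{k_1+k_2+1-g}\neq0 .
\]

If $r\ge2$, then $vk\le2g-2<rvk$, so $k>0$ and $g\ge2$. Suppose that all $V_\theta([r],e)$ vanish. They do not depend on the framing, so we may test this with the framing $\CO_X$ and the insertion $x^l$, where
\[
l=\max(0,\,2g-1-rk),\qquad m'=rk+l+1-2g\ge0 .
\]
For $s<r$ we have $sk+l\le2g-2$. This follows from the minimality of $r$ if $l=0$, and from $k>0$ otherwise. So once more only $\Pi([r],e)$ contributes. Its contribution in degree $e+rn$ is
\[
\varepsilon\sum_{j=0}^l\binom lj r^{l-j}K_{m'-j}\big(c_1(F_p)^j,n\big),
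\]
and the sum has degree less than $m'$ in $n$ by lemma (\ref{jaclemma}).

The chamber $-\infty$ is empty in large degree. So for $e\gg0$ the coefficient of $q^e$ in $P_r(g,k_1,k_2;l)$ is a quasi-polynomial in $e$ of degree less than $m'$, and is zero if $m'=0$. All poles of this series in $\IC^\times$ then have order at most $m'$. Proposition (\ref{poleprop}) gives a pole of order $m'+1$, a contradiction.
\hfill$\Box$

\appendix
\section{Stable pairs on local curves}
We state here the known results used in proposition (\ref{poleprop}). They are proved for Gromov--Witten theory in \cite{BP} and for ideal sheaves in \cite{OP}, where the operator of the first descendent is also computed. The stable pair form is in \cite[Sect. 5]{MPT}; see also \cite[Sect. 1]{Schimpf}. The passage to ADHM sheaves is \cite[Thm. 1.11]{D1}.

Work over the algebraic closure of $\IC(t_1,t_2,q)$. Let $\mathcal F_r$ be the span of the monomials $y_\nu=\prod_iy_{\nu_i}$, where $\nu$ runs over partitions of $r$. It is identified with the equivariant cohomology of $\mathrm{Hilb}^r(\IC^2)$, with unit ${\bf1}=y_1^r/r!$. The Poincar\'e pairing is diagonal in the basis $y_\nu$, with nonzero entries in $\IQ(t_1,t_2)$. Writing $\partial_i=\partial/\partial y_i$, set
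\begin{align*}
\mathsf D={}&(t_1+t_2)\Big(\frac r2+\sum_{i\ge1}\frac{i^2}2\,\frac{(-q)^i+1}{(-q)^i-1}\,y_i\partial_i\Big)\\
&+\frac12\sum_{i,j\ge1}\Big(t_1t_2(i+j)\,y_iy_j\partial_{i+j}-ij\,y_{i+j}\partial_i\partial_j\Big).
\end{align*}

\begin{theo}\label{localthm}
$(i)$ The operator $\mathsf D$ is self-adjoint, with distinct eigenvalues $m_\lambda$ and eigenvectors $w_\lambda$. There are vectors $\mathsf C_1,\mathsf C_2\in\mathcal F_r$, the Calabi--Yau caps, such that
\begin{equation}\label{eq:tqft}
P_r(g,k_1,k_2;l)=\sum_\lambda m_\lambda^l\,G_\lambda^{g-1}\,b_{1,\lambda}^{k_1}\,b_{2,\lambda}^{k_2},
\end{equation}
where
\[
G_\lambda=\frac{\langle w_\lambda,w_\lambda\rangle}{\langle{\bf1},w_\lambda\rangle^2},\qquad b_{a,\lambda}=\frac{\langle{\bf1},w_\lambda\rangle}{\langle \mathsf C_a,w_\lambda\rangle}.
\]
The coefficient of $y_\nu$ in $\mathsf C_a$ is $\prod_i(1-(-q)^{\nu_i})^{-1}$, up to a power of $q$ and a nonzero factor independent of $q$.

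$(ii)$ The series $P_r(1,j,0;0)$ is regular along $t_1+t_2=0$, where it equals $\sum_{|\nu|=r}\beta_\nu^j$. Up to a power of $q$ and a nonzero factor independent of $q$, $\beta_\nu$ is $\prod_{\Box\in\nu}(1-(-q)^{h(\Box)})$, with $h(\Box)$ the hook length. The same holds for $P_r(1,0,j;0)$.
\end{theo}

\end{document}
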